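\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title[Maximal solutions for stochastic third grade fluids]{A direct construction of the maximal strong solution to the stochastic third grade fluid equations with Navier boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
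We give a short proof of the theorem of Tahraoui and Cipriano that the third grade fluid equations with multiplicative Wiener noise and Navier boundary conditions have a unique maximal local $H^3$-solution in two and three dimensions. The solution is an almost sure limit of ordinary Galerkin approximations on the given probability space. We stop the approximations when their $L^2(0,t;W^{2,4})$-norm reaches a fixed level. An elementary monotonicity argument then yields the solution, its life span and the blow-up criterion in one step. No cut-off, tightness, Yamada--Watanabe theorem or continuation argument is needed.
\end{abstract}

\maketitle

\noindent\textbf{MSC:} 35R60, 60H15, 76A05, 76D03.

\section{Introduction}

This paper concerns strong solutions of the equation
\begin{align}
&dv+\Bigl(-\nu\Delta y+(y\cdot\nabla)v+\sum_jv^j\nabla y^j-(\alpha_1+\alpha_2)\dv(A^2)-\beta\dv(|A|^2A)\Bigr)dt\notag\\
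&\qquad=(-\nabla\mathbf P+U)\,dt+G(\cdot,y)\,d\cW\label{eq}
\end{align}
in a smooth bounded domain of $\R^2$ or $\R^3$, where $v=y-\alpha_1\Delta y$ and $A=\nabla y+\nabla y^T$. It governs the velocity $y$ and the pressure $\mathbf P$ of an incompressible fluid of grade three, subject to a force $U$ and to a noise driven by a cylindrical Wiener process $\cW$.

Fluids of grade three are a model for viscoelastic materials whose viscosity depends on the shear rate \cite{FR}. In the deterministic case, $H^3$-solutions with the Dirichlet condition were constructed in \cite{AC} by means of the special Galerkin basis of \cite{CO}. The Navier slip condition was treated in \cite{BR} for grade two and in \cite{BI} for grade three. For the stochastic equation with $H^2$-data, pathwise solutions in 2D were obtained in \cite{CDG}, and martingale solutions in 3D in \cite{AlC}.

Tahraoui and Cipriano \cite{TC} proved that \eqref{eq} with the Navier condition has a unique maximal local $H^3$-solution. They truncate the nonlinearity, prove tightness of the Galerkin approximations, and obtain a martingale solution from Skorokhod's theorem. They then apply Kurtz's version of the Yamada--Watanabe theorem to a stopped problem, and reach the maximal time by a continuation argument. Our aim is to prove their theorem without any of these steps.

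Compactness can often be avoided by showing that the approximations are Cauchy up to their exit times from a ball. The difficulty is that these times depend on the approximation. The method goes back to Mikulevicius and Rozovskii \cite{MR} and to Glatt-Holtz and Ziane \cite[Lemma 5.1]{GZ}, and was applied to the Euler equations in \cite{GV}. It requires an additional estimate near $t=0$ and produces a local solution, whose maximal extension has to be constructed separately; see also \cite{GCL}. Closest to our argument is the refinement of Goodair \cite[Proposition 6.1]{G1}, \cite{G2}. It reaches the blow-up time directly, provided that a weak equicontinuity estimate is verified at all stopping times. In the framework of Tang and Wang \cite{TW}, approximations with a cut-off are shown to be Cauchy in a norm which also controls the growth of the solution. For \eqref{eq} the two norms differ: solutions are compared in $H^1$, and their growth is controlled by $W^{2,4}$.

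We stop the Galerkin approximation $y_n$ when the \emph{increasing} function
\[
\ell_n(t)=\Bigl(\frac1T\int_0^t\|y_n\|_{W^{2,4}}^2\,ds\Bigr)^{1/2}
\]
reaches a level $M$. Up to this time, Gronwall's lemma gives a bound in $H^3$ and a Cauchy estimate in $H^1$, and therefore a Cauchy estimate in $W^{2,4}$. This interpolation step is classical for the Euler equations \cite[Chapter 3]{MB}. Now suppose that $\ell_n$ and $\ell_m$ are close until one of them reaches $M$. By monotonicity, $\ell_n\wedge M$ and $\ell_m\wedge M$ are then close on the whole of $[0,T]$. Along a subsequence, $\ell_n$ therefore converges to a continuous function with values in $[0,\infty]$, and the time at which this function becomes infinite is the life span of the solution. This observation (Lemma \ref{paths}) is the new ingredient. It requires no equicontinuity estimate and no reduction to bounded initial data. As by-products, second moments of the data suffice, in place of moments of order $p>4$, and the blow-up criterion takes a stronger, integral form.

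Apart from standard Sobolev inequalities and stochastic calculus, we use without proof only the linear elliptic facts in Theorem \ref{linear}.

Section \ref{S2} fixes the functional and stochastic setting, and Section \ref{S3} states the theorem. In Section \ref{S4} we estimate the nonlinearity and the Galerkin approximations. In Section \ref{S5} we pass to the limit, and Section \ref{S6} completes the proof.

\section{Content of the study}\label{S2}

Fix $T>0$ and a bounded, simply connected domain $D\subset\R^d$, $d=2,3$, with smooth boundary and outward unit normal $\eta$. Write $v(u)=u-\alpha_1\Delta u$ and $A(u)=\nabla u+\nabla u^T$. The problem is
\begin{equation}\label{I}
\begin{cases}
\text{equation \eqref{eq} and }\dv y=0&\text{in }D\times(0,T),\\
y\cdot\eta=0,\quad (A(y)\eta)|_{\rm tan}=0&\text{on }\partial D\times(0,T),\\
y(0)=y_0&\text{in }D,
\end{cases}
\end{equation}
with material constants satisfying
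\begin{equation}\label{moduli}
\nu\ge0,\qquad\alpha_1>0,\qquad\beta\ge0,\qquad|\alpha_1+\alpha_2|\le\sqrt{24\nu\beta}.
\end{equation}
For matrices, $A\cdot B=\operatorname{tr}(AB^T)$ and $|A|^2=A\cdot A$. Constants $C$ depend only on $D$, $T$, the material constants and the noise coefficients. Constants $C_M$ may also depend on the level $M$, on $p$ and on the data. Neither depends on the Galerkin indices.

\subsection{The functional setting}
We write $(\cdot,\cdot)$ for the $L^2(D)$ inner product and $\|\cdot\|_s$ for the $L^s(D)$ norm, for scalars, vectors and matrices alike. When $d=2$, curls and cross products are computed by regarding plane fields as fields in $\R^3$ which are independent of $x_3$ and have zero third component. Set
\begin{gather*}
V=\{u\in H^1(D)^d:\dv u=0,\ u\cdot\eta=0\text{ on }\partial D\},\qquad X=W^{2,4}(D)^d,\\
W=\{u\in V\cap H^2(D)^d:(A(u)\eta)|_{\rm tan}=0\text{ on }\partial D\},\qquad\Wt=W\cap H^3(D)^d .
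\end{gather*}
With $q(u)=\curl v(u)$, the inner products of $V$ and $\Wt$ are
\[
(u,z)_V=(u,z)+\tfrac{\alpha_1}{2}(A(u),A(z)),\qquad(u,z)_{\Wt}=(u,z)_V+(q(u),q(z)).
\]

\begin{theorem}\label{linear}\leavevmode
\begin{enumerate}
\item[(i)] $\|\cdot\|_V$ is equivalent to the $H^1$-norm on $V$ (Korn's inequality), and $\|\cdot\|_{\Wt}$ is equivalent to the $H^3$-norm on $\Wt$ \cite[Corollary 6]{BI}.
\item[(ii)] For $h\in H^m(D)^d$, $m=0,1$, there is a unique $Rh\in W$ such that $v(Rh)+\nabla\pi=h$ for some $\pi\in H^1(D)$. Moreover $\|Rh\|_{H^{m+2}}\le C\|h\|_{H^m}$. See \cite[Theorem 3]{BR} and \cite[Lemma 3.2]{CC}.
\item[(iii)] If $d=3$, a field $\psi\in L^2(D)^3$ with $\curl\psi\in L^2$, $\dv\psi\in L^2$ and $\psi\times\eta=0$ on $\partial D$ belongs to $H^1(D)^3$ \cite[Theorem 2.12]{ABDG}.
\end{enumerate}
\end{theorem}

Since $H^{11/4}(D)\hookrightarrow W^{2,4}(D)$ for $d\le3$, we have $\Wt\hookrightarrow X\hookrightarrow C^1(\overline D)^d$ and, by interpolation,
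\begin{equation}\label{interp}
\|u\|_X\le C\|u\|_V^{1/8}\|u\|_{\Wt}^{7/8},\qquad u\in\Wt.
\end{equation}
Let $B\in H^1$ be a symmetric matrix field such that $B\eta$ is normal to $\partial D$, and let $\phi\in H^1$ be tangent to $\partial D$. Then Green's formula has no boundary term:
\begin{equation}\label{green}
(\dv B,\phi)=-(B,\nabla\phi).
\end{equation}
For $u\in W$ this applies to $B=A(u)$, whose divergence is $\Delta u$. Hence $(v(u),\phi)=(u,\phi)_V$ for $\phi\in V$. It follows that $(Rh,\phi)_V=(h,\phi)$ for $h\in L^2$ and $\phi\in V$. Since $q(Rh)=\curl h$, we also have
\begin{equation}\label{R}
(Rh,u)_{\Wt}=(h,u)+(\curl h,q(u)),\qquad h\in H^1(D)^d,\ u\in\Wt.
\end{equation}

We use the special basis of \cite{CO}. The embedding $\Wt\hookrightarrow V$ is compact. It is also dense, because a field $\phi\in V$ orthogonal to $\Wt$ satisfies $(h,\phi)=(Rh,\phi)_V=0$ for all $h\in H^1$. The spectral theorem therefore gives an orthonormal basis $(e_i)$ of $V$, which is also an orthogonal basis of $\Wt$, such that
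\[
(u,e_i)_{\Wt}=\lambda_i(u,e_i)_V\quad(u\in\Wt),\qquad1\le\lambda_1\le\lambda_2\le\dots\to\infty.
\]
The projection $P_n$ onto $W_n=\operatorname{span}(e_1,\dots,e_n)$ is orthogonal in both $V$ and $\Wt$, and
\begin{equation}\label{tail}
\|(I-P_n)u\|_V\le\lambda_n^{-1/2}\|u\|_{\Wt}.
\end{equation}
Finally,
\begin{equation}\label{qH1}
q(u)\in H^1\quad\text{for every }u\in W_n.
\end{equation}
Indeed, \eqref{R} gives $(\curl h,q(e_i))=(\lambda_i-1)(h,e_i)$ for all $h\in H^1(D)^d$. This means that $\curl q(e_i)=(\lambda_i-1)e_i$ and $q(e_i)\times\eta=0$ on $\partial D$. For $d=2$ the first identity already gives \eqref{qH1}. For $d=3$ we use $\dv q(e_i)=0$ and Theorem \ref{linear}(iii).

\subsection{The stochastic setting}
Let $(\Omega,\mathcal F,(\mathcal F_t),P)$ satisfy the usual conditions. Let $\cW=\sum_k\mathbf h_k\beta_k$ be an $(\mathcal F_t)$-cylindrical Wiener process over a separable Hilbert space $\HH$ with orthonormal basis $(\mathbf h_k)$. We denote spaces of Hilbert--Schmidt operators by $L_2(\HH,\cdot)$.

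As in \cite{TC}, the noise coefficient is $G(t,u)\mathbf h_k=\sigma_k(t,u(\cdot))$. The $\sigma_k:[0,T]\times\R^d\to\R^d$ are Carath\'eodory functions with $\sigma_k(t,0)=0$ and
\begin{equation}\label{noise}
\sum_k|\sigma_k(t,x)-\sigma_k(t,x')|^2\le L|x-x'|^2,\qquad|\nabla_x\sigma_k|\le a_k,\qquad\sum_ka_k^2<\infty.
\end{equation}
Thus $G(t,\cdot)$ is Lipschitz from $L^2$ to $L_2(\HH,L^2)$, and $\|G(t,u)\|_{L_2(\HH,H^1)}\le C\|u\|_{H^1}$ by the chain rule. By Theorem \ref{linear}, the coefficient $g=RG$ satisfies
\begin{equation}\label{g}
\|g(t,u)-g(t,z)\|_{L_2(\HH,V)}\le C\|u-z\|_V,\qquad\|g(t,u)\|_{L_2(\HH,\Wt)}\le C\|u\|_{\Wt}.
\end{equation}

All our stochastic estimates come from the next lemma. It is a form of the stochastic Gronwall lemma \cite[Lemma 5.3]{GZ}, and we prove it with an exponential weight as in \cite{Sch}.

\begin{lemma}\label{gronwall}
Let $\varrho\le T$ be a stopping time, and let $dZ=a\,dt+b\,d\cW$ on $[0,\varrho]$ be an It\^o process in a separable Hilbert space $E$. Let $\kappa,r\ge0$ be progressively measurable, with $\int_0^\varrho\kappa\,dt\le K$ for a constant $K$. Assume that, almost everywhere on $[0,\varrho]$,
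\[
2(a,Z)_E\le\kappa\|Z\|_E^2+r,\qquad\|b\|_{L_2(\HH,E)}^2\le\kappa\|Z\|_E^2+r.
\]
Then, for every $\theta\ge1$,
\[
\E\sup_{[0,\varrho]}\|Z\|_E^{2\theta}\le C(\theta,K)\,\E\Bigl(\|Z(0)\|_E^2+\int_0^\varrho r\,dt\Bigr)^{\theta}.
\]
\end{lemma}

\begin{proof}
In this proof $\|\cdot\|$ is the norm of $L^\theta(\Omega)$. Let $c$ be the constant in the Burkholder--Davis--Gundy inequality for this norm, and put $\gamma=2+8c^2$. Define
\[
\xi(t)=e^{-\gamma\int_0^t\kappa}\|Z(t)\|_E^2,\qquad\Xi=\sup_{[0,\varrho]}\xi,\qquad J=\int_0^\varrho\kappa\xi\,dt,\qquad\Lambda=\|Z(0)\|_E^2+2\int_0^\varrho r\,dt.
\]
We may assume that $\|\Lambda\|<\infty$. By monotone convergence we may also stop $Z$ when $\|Z\|_E$ reaches $\|Z(0)\|_E+j$, $j\in\N$. Then $\Xi$ and $J\le K\Xi$ belong to $L^\theta(\Omega)$. It\^o's formula gives
\[
\xi(t)+8c^2\int_0^t\kappa\xi\,ds\le\Lambda+\mathcal M(t),\qquad t\le\varrho,
\]
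where $\mathcal M$ is a continuous local martingale with $\langle\mathcal M\rangle_\varrho\le4\int_0^\varrho\xi(\kappa\xi+r)\,dt\le4\,\Xi\,(J+\Lambda)$. Each of $\Xi$ and $8c^2J$ is at most $\Lambda+\sup|\mathcal M|$. Hence
\[
\|\Xi\|+8c^2\|J\|\le2\|\Lambda\|+4c\|\Xi\|^{1/2}\|J+\Lambda\|^{1/2}\le\gamma\|\Lambda\|+\tfrac12\|\Xi\|+8c^2\|J\|.
\]
So $\|\Xi\|\le2\gamma\|\Lambda\|$, and $\sup_{[0,\varrho]}\|Z\|_E^2\le e^{\gamma K}\Xi$ finishes the proof.
\end{proof}

\section{The main results}\label{S3}

We make the following assumption on the data. In \cite{TC} it is made with $p>4$.
\begin{itemize}
\item[$\mathcal H_0$:] For some $p\in[2,\infty)$, the initial value $y_0\in L^p(\Omega;\Wt)$ is $\mathcal F_0$-measurable and the force $U\in L^p(\Omega\times(0,T);H^1(D)^d)$ is predictable.
\end{itemize}
The notions of solution are those of \cite{TC}. Stopping times take values in $[0,T]$, and $L^p_{w\text{-}*}$ denotes the weak-$*$ measurable random variables whose norm has a finite $p$-th moment.

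\begin{definition}\label{local}
A \emph{local strong solution} of \eqref{I} is a pair $(y,\tau)$ with the following properties.
\begin{itemize}
\item $\tau$ is a stopping time and $\tau>0$ a.s.
\item $y$ is a predictable $W$-valued process, and
\[
y(\cdot\wedge\tau)\in L^p(\Omega;C([0,T];X))\cap L^p_{w\text{-}*}(\Omega;L^\infty(0,T;\Wt)).
\]
\item Almost surely, for all $t\in[0,T]$ and $\phi\in V$, with $v=v(y)$ and $A=A(y)$,
\begin{align}
(y(t\wedge\tau),\phi)_V&=(y_0,\phi)_V+\int_0^{t\wedge\tau}\Bigl(\nu\Delta y-(y\cdot\nabla)v-\sum_jv^j\nabla y^j+(\alpha_1+\alpha_2)\dv(A^2)\notag\\
&\qquad\qquad+\beta\dv(|A|^2A)+U,\phi\Bigr)ds+\int_0^{t\wedge\tau}(G(s,y),\phi)\,d\cW.\label{weak}
\end{align}
\end{itemize}
\end{definition}

\begin{definition}\label{maximal}\leavevmode
\begin{enumerate}
\item[(i)] \emph{Local pathwise uniqueness} holds if any two local strong solutions $(z_1,\varrho_1)$ and $(z_2,\varrho_2)$ with the same data coincide a.s. on $[0,\varrho_1\wedge\varrho_2]$.
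\item[(ii)] A triple $((y^M)_{M\ge1},(\tau_M)_{M\ge1},\bt)$ is a \emph{maximal strong solution} if every $(y^M,\tau_M)$ is a local strong solution, $\tau_M\uparrow\bt$, and almost surely
\begin{equation}\label{blow}
\sup_{[0,\tau_M]}\|y^M\|_{W^{2,4}}\ge M\quad\text{on }\{\bt<T\},\qquad M\ge1.
\end{equation}
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
Assume \eqref{moduli}, \eqref{noise} and $\mathcal H_0$. Then local pathwise uniqueness holds and \eqref{I} has a maximal strong solution. This solution is unique: the time $\bt$, and the process $y$ on $[0,\bt)$ defined by $y=y^M$ on $[0,\tau_M]$, are determined almost surely. Moreover,
\begin{equation}\label{intblow}
\int_0^{\bt}\|y\|_{W^{2,4}}^2\,dt=\infty\quad\text{a.s. on }\{\bt<T\}.
\end{equation}
\end{theorem}

\section{Approximation (Galerkin system)}\label{S4}

\subsection{The nonlinear term}
For $u\in\Wt$, with $A=A(u)$, put
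\[
S(u)=\nu A+(\alpha_1+\alpha_2)A^2+\beta|A|^2A,\qquad f(u)=\dv S(u)-q(u)\times u,\qquad N(u)=1+\|u\|_X^2.
\]
We have $(u\cdot\nabla)v+\sum_jv^j\nabla u^j=\curl v\times u+\nabla(u\cdot v)$, and gradients are $L^2$-orthogonal to $V$. So the drift in \eqref{weak} is $(f(y)+U,\phi)$.

The Navier condition says that $\eta$ is an eigenvector of $A(u)$ on $\partial D$. It is then an eigenvector of $S(u)$, so \eqref{green} applies to $B=S(u)$. Write $[\phi,u]=(\phi\cdot\nabla)u-(u\cdot\nabla)\phi$. Since $(\curl h\times u)\cdot\phi=\sum_{i,j}\phi^iu^j(\partial_jh^i-\partial_ih^j)$, an integration by parts gives
\begin{equation}\label{bracket}
(\curl h\times u,\phi)=(h,[\phi,u]),\qquad h\in H^1(D)^d,\ u\in\Wt,\ \phi\in V.
\end{equation}
Therefore
\begin{equation}\label{fweak}
(f(u),\phi)=-(S(u),\nabla\phi)-(v(u),[\phi,u]),\qquad u\in\Wt,\ \phi\in V.
\end{equation}
For fixed $\phi$, the right-hand side is Lipschitz in $u$ on bounded subsets of $X$.

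Estimates of the following type appear in \cite{BI} and \cite{TC}. We give a complete proof.

\begin{lemma}\label{nonlinear}
For $u,z\in\Wt$,
\begin{align}
\|f(u)\|_2&\le CN(u)\|u\|_{\Wt},\label{f0}\\
(f(u),u)&\le C\|u\|_V^2,\label{f1}\\
(f(u)-f(z),u-z)&\le C(N(u)+N(z))\|u-z\|_V^2.\label{f2}
\end{align}
If $u\in W_n$ for some $n$, then $f(u)\in H^1$ and
\begin{equation}\label{f3}
(Rf(u),u)_{\Wt}\le CN(u)\|u\|_{\Wt}^2.
\end{equation}
\end{lemma}

\begin{proof}
The matrix $S(u)$ is a cubic polynomial in $\nabla u$. Using $\|\nabla u\|_\infty\le C\|u\|_X$ and $\|\nabla^2u\|_4^2\le C\|u\|_X\|u\|_{H^3}$, we get
\begin{equation}\label{S}
\|\dv S(u)\|_{H^1}\le C(1+\|\nabla u\|_\infty^2)\|u\|_{H^3}+C(1+\|\nabla u\|_\infty)\|\nabla^2u\|_4^2\le CN(u)\|u\|_{\Wt}.
\end{equation}
Together with $\|q(u)\times u\|_2\le\|u\|_\infty\|u\|_{\Wt}$, this proves \eqref{f0}.

By \eqref{fweak}, $(f(u),u)=-\frac12(S(u),A)$ with $A=A(u)$. Condition \eqref{moduli} gives $|(\alpha_1+\alpha_2)A^2\cdot A|\le6\nu|A|^2+\beta|A|^4$. Hence $S(u)\cdot A\ge-5\nu|A|^2$, which proves \eqref{f1}.

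For \eqref{f2}, let $w=u-z$. We have $q(u)\times u-q(z)\times z=q(u)\times w+q(w)\times z$, and the first term on the right is pointwise orthogonal to $w$. By \eqref{green} and \eqref{bracket},
\[
(f(u)-f(z),w)=-(S(u)-S(z),\nabla w)-(v(w),[w,z]).
\]
The first term is bounded by $C(N(u)+N(z))\|\nabla w\|_2^2$. For the second, note that $[w,z]\in H^2$ is tangent to $\partial D$. To see this, choose a smooth function $\chi$ with $\nabla\chi=\eta$ on $\partial D$, and differentiate the boundary identity $z\cdot\nabla\chi=0$ along $w$. This gives $((w\cdot\nabla)z)\cdot\eta=-\nabla^2\chi(w,z)$, which is symmetric in $w$ and $z$. So \eqref{green} yields
\[
(v(w),[w,z])=(w,[w,z])+\alpha_1(A(w),\nabla[w,z]).
\]
The only term of $\nabla[w,z]$ with two derivatives on $w$ is $-(z\cdot\nabla)\nabla w$. It contributes nothing, because
\[
(A(w),(z\cdot\nabla)\nabla w)=\frac14\int_Dz\cdot\nabla|A(w)|^2\,dx=0.
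\]
The remaining terms are bounded by
\[
C\|z\|_{W^{1,\infty}}\|w\|_{H^1}^2+C\|\nabla w\|_2\|w\|_4\|\nabla^2z\|_4\le C\|z\|_X\|w\|_V^2.
\]
This proves \eqref{f2}.

Finally, let $u\in W_n$ and $q=q(u)$. By \eqref{qH1} and \eqref{S}, $q$ and $f(u)$ belong to $H^1$. Since $q$ and $u$ are divergence free, $\curl(q\times u)=(u\cdot\nabla)q-(q\cdot\nabla)u$. Also $((u\cdot\nabla)q,q)=0$. Thus \eqref{R} gives
\[
(Rf(u),u)_{\Wt}=(f(u),u)+(\curl\dv S(u),q)+((q\cdot\nabla)u,q).
\]
Now \eqref{f3} follows from \eqref{f1}, \eqref{S} and $\|\nabla u\|_\infty\le CN(u)$.
\end{proof}

Suppose that $(y,\tau)$ has the first two properties in Definition \ref{local}. On $[0,\tau]$ the $L^2$-valued process $f(y)$ is predictable by \eqref{fweak}, and has bounded paths by \eqref{f0}. Hence \eqref{weak} is equivalent to the following identity in $V$:
\begin{equation}\label{strong}
y(t\wedge\tau)=y_0+\int_0^{t\wedge\tau}R(f(y)+U)\,ds+\int_0^{t\wedge\tau}g(s,y)\,d\cW.
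\end{equation}

\subsection{Approximation}
Consider the stochastic differential equation in $W_n$
\begin{equation}\label{galerkin}
dy_n=P_nR(f(y_n)+U)\,dt+P_ng(t,y_n)\,d\cW,\qquad y_n(0)=P_ny_0.
\end{equation}
Its coefficients are locally Lipschitz in $y_n$, so it has a unique continuous adapted solution up to an explosion time. By \eqref{f1} and \eqref{g}, Lemma \ref{gronwall} applies with $E=V$, $\kappa=C$ and $r=C\|U\|_2^2$. It bounds $\E\sup\|y_n\|_V^2$ up to the exit time from any ball, independently of the radius. So there is no explosion, and $y_n$ is defined on $[0,T]$.

\subsection{A priori estimates}
For $u\in C([0,T];X)$ and $M\ge1$, define
\[
\ell[u](t)=\Bigl(\frac1T\int_0^t\|u\|_X^2\,ds\Bigr)^{1/2},\qquad\tau^M[u]=\inf\{t:\ell[u](t)\ge M\}\wedge T.
\]
The stopping times $\tau_n^M=\tau^M[y_n]$ satisfy
\begin{equation}\label{budget}
\int_0^{\tau_n^M}N(y_n)\,dt\le T(1+M^2).
\end{equation}

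\begin{lemma}\label{estimates}
For all $M\ge1$ and $m\ge n\ge1$,
\begin{align}
\E\sup_{[0,\tau_n^M]}\|y_n\|_{\Wt}^p&\le C_M,\label{bound}\\
\E\sup_{[0,\tau_n^M\wedge\tau_m^M]}\|y_m-y_n\|_X^2&\le C_M\lambda_n^{-1/16}.\label{cauchy}
\end{align}
\end{lemma}

\begin{proof}
The projection $P_n$ is orthogonal in $\Wt$. By \eqref{f3}, \eqref{g} and \eqref{budget}, Lemma \ref{gronwall} applies to $y_n$ on $[0,\tau_n^M]$ with
\[
E=\Wt,\qquad\kappa=CN(y_n),\qquad r=C\|U\|_{H^1}^2,\qquad\theta=p/2.
\]
This gives \eqref{bound}.

Now put $w=y_m-y_n$, $\varrho=\tau_n^M\wedge\tau_m^M$, $\Pi=P_m-P_n$ and $\varepsilon=\lambda_n^{-1/2}\le1$. Then $w(0)=\Pi y_0$ and $dw=a\,dt+b\,d\cW$, where
\begin{align*}
a&=P_mR(f(y_m)-f(y_n))+\Pi R(f(y_n)+U),\\
b&=P_m(g(t,y_m)-g(t,y_n))+\Pi g(t,y_n).
\end{align*}
By \eqref{tail}, $\|\Pi u\|_V\le\varepsilon\|u\|_{\Wt}$. Since $P_mw=w$ and $\Pi w=\Pi y_m$, the estimates \eqref{f2}, \eqref{f0} and \eqref{g} give
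\begin{align*}
(a,w)_V&=(f(y_m)-f(y_n),w)+(f(y_n)+U,\Pi y_m)\\
&\le C(N(y_m)+N(y_n))\|w\|_V^2+C\varepsilon\bigl(N(y_n)\|y_n\|_{\Wt}+\|U\|_2\bigr)\|y_m\|_{\Wt},\\
\|b\|_{L_2(\HH,V)}^2&\le C\|w\|_V^2+C\varepsilon^2\|y_n\|_{\Wt}^2.
\end{align*}
So Lemma \ref{gronwall} applies to $w$ on $[0,\varrho]$ with $E=V$, $\theta=1$ and
\[
\kappa=C(N(y_m)+N(y_n)),\qquad r=C\varepsilon\Bigl(N(y_n)\bigl(\|y_n\|_{\Wt}^2+\|y_m\|_{\Wt}^2\bigr)+\|U\|_2^2\Bigr).
\]
We have $\|w(0)\|_V\le\varepsilon\|y_0\|_{\Wt}$, and $\E\int_0^\varrho r\,dt\le C_M\varepsilon$ by \eqref{budget} and \eqref{bound}. Therefore $\E\sup_{[0,\varrho]}\|w\|_V^2\le C_M\varepsilon$. Finally, \eqref{interp}, H\"older's inequality and \eqref{bound} yield
\[
\E\sup_{[0,\varrho]}\|w\|_X^2\le C\Bigl(\E\sup_{[0,\varrho]}\|w\|_V^2\Bigr)^{1/8}\Bigl(\E\sup_{[0,\varrho]}\|w\|_{\Wt}^2\Bigr)^{7/8}\le C_M\varepsilon^{1/8}.\qedhere
\]
\end{proof}

\section{The strong solution}\label{S5}

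\subsection{Convergence of stopped paths}
The next lemma is deterministic. It replaces the times $\tau_n^M$ by times which do not depend on $n$.

\begin{lemma}\label{paths}
Let $u_j\in C([0,T];X)$, $j\ge1$, and assume that for every integer $M\ge1$
\begin{equation}\label{summable}
\sum_j\delta_j^M<\infty,\qquad\text{where}\quad\delta_j^M=\sup_{[0,\,\tau^M[u_j]\wedge\tau^M[u_{j+1}]]}\|u_{j+1}-u_j\|_X.
\end{equation}
Then $\ell(t)=\lim_j\ell[u_j](t)$ exists in $[0,\infty]$ for all $t\in[0,T]$. The times $\tau_M=\inf\{t:\ell(t)\ge M\}\wedge T$ have the following properties.
\begin{enumerate}
\item[(a)] $\tau_M>0$. For $t<T$, we have $\tau_M\le t$ if and only if $\ell(t)\ge M$.
\item[(b)] $\tau_M\le\tau^{M+1}[u_j]$ for all large $j$, and $u_j$ converges in $C([0,\tau_M];X)$.
\item[(c)] If $\tau_M<T$, the limit $u$ satisfies $\int_0^{\tau_M}\|u\|_X^2\,dt=TM^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
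Write $\ell_j=\ell[u_j]$ and $s=\tau^M[u_j]\wedge\tau^M[u_{j+1}]$. We claim that
\begin{equation}\label{key}
|\ell_{j+1}(t)\wedge M-\ell_j(t)\wedge M|\le\delta_j^M\qquad\text{for all }t\in[0,T].
\end{equation}
For $t\le s$, the triangle inequality in $L^2(0,t;X)$ gives $|\ell_{j+1}(t)-\ell_j(t)|\le\delta_j^M$. If $s<t\le T$, then one of $\ell_j(s)$ and $\ell_{j+1}(s)$ equals $M$, so both are at least $M-\delta_j^M$. Since $\ell_j$ and $\ell_{j+1}$ are nondecreasing, both $\ell_j(t)\wedge M$ and $\ell_{j+1}(t)\wedge M$ lie in $[M-\delta_j^M,M]$. This proves \eqref{key}.

By \eqref{summable} and \eqref{key}, $\ell_j\wedge M$ converges uniformly on $[0,T]$ for every $M$. Hence $\ell$ exists, and every $\ell\wedge M$ is continuous, nondecreasing and zero at $t=0$. This gives (a). It also shows that $\ell(\tau_M)\le M$, with equality if $\tau_M<T$.

Consequently, for all large $j$ we have $\ell_j(\tau_M)<M+1$, and so $\tau_M\le\tau^{M+1}[u_j]$. For large $j$ it follows that $\sup_{[0,\tau_M]}\|u_{j+1}-u_j\|_X\le\delta_j^{M+1}$, which is summable. This proves (b). By this uniform convergence, $\int_0^{\tau_M}\|u\|_X^2\,dt=T\ell(\tau_M)^2$, and (c) follows.
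\end{proof}

\subsection{Identification of the limit}

\begin{lemma}\label{existence}
There are local strong solutions $(y^M,\tau_M)$, $M\ge1$, such that $(\tau_M)$ is nondecreasing and, almost surely,
\begin{equation}\label{level}
\int_0^{\tau_M}\|y^M\|_X^2\,dt=TM^2\quad\text{on }\{\tau_M<T\}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $n_1<n_2<\cdots$ with $\lambda_{n_j}\ge2^j$, and put $u_j=y_{n_j}$. By \eqref{cauchy}, $\E\sum_j\delta_j^M\le C_M\sum_j2^{-j/32}<\infty$ for every $M$. So Lemma \ref{paths} applies to almost every path. It gives a nondecreasing sequence $(\tau_M)$ and limits
\[
y^M=\lim_ju_j(\cdot\wedge\tau_M)\quad\text{in }C([0,T];X),\ \text{almost surely},
\]
which satisfy \eqref{level}. The process $\ell$ is adapted, as a limit of adapted processes. By (a), each $\tau_M$ is therefore a strictly positive stopping time. The process $y^M$ is continuous and adapted, hence predictable, and it takes values in $W$.

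\emph{Regularity.} By (b), Fatou's lemma and \eqref{bound},
\[
\E\liminf_j\sup_{[0,\tau_M]}\|u_j\|_{\Wt}^p\le\liminf_j\E\sup_{[0,\tau_{n_j}^{M+1}]}\|y_{n_j}\|_{\Wt}^p<\infty.
\]
Weak lower semicontinuity of the norm shows that $y^M$ takes values in $\Wt$ and that $\E\sup_{[0,T]}\|y^M\|_{\Wt}^p<\infty$. As for measurability, the continuous adapted $\Wt$-valued processes $P_ny^M$ converge to $y^M$ in $\Wt$ at every time, with nondecreasing norms. So the supremum is measurable, and $y^M$ is a weak-$*$ measurable random variable in $L^\infty(0,T;\Wt)$. Since $\Wt\hookrightarrow X$, the pair $(y^M,\tau_M)$ has the first two properties in Definition \ref{local}.

\emph{The equation.} Fix $i$. For $n_j\ge i$, equation \eqref{galerkin} gives
\[
(u_j(t\wedge\tau_M),e_i)_V=(y_0,e_i)_V+\int_0^{t\wedge\tau_M}(f(u_j)+U,e_i)\,ds+\int_0^{t\wedge\tau_M}(g(s,u_j),e_i)_V\,d\cW.
\]
By \eqref{fweak}, $(f(u_j),e_i)\to(f(y^M),e_i)$ uniformly on $[0,\tau_M]$, almost surely. By \eqref{g}, $\int_0^{\tau_M}\|g(s,u_j)-g(s,y^M)\|_{L_2(\HH,V)}^2\,ds\to0$ almost surely. Hence the stochastic integrals converge in probability, uniformly in $t$. In the limit, the two sides of \eqref{strong} for $(y^M,\tau_M)$ have the same coefficient along every $e_i$. So \eqref{strong} holds, and with it \eqref{weak}.
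\end{proof}

\section{Proof of Theorem \ref{main}}\label{S6}

\subsection{Local pathwise uniqueness}
Let $(z_1,\varrho_1)$ and $(z_2,\varrho_2)$ be local strong solutions with the same data. By \eqref{strong}, $z_1-z_2$ is a $V$-valued It\^o process on $[0,\varrho_1\wedge\varrho_2]$ which starts from $0$. For $K\ge1$ let
\[
\varrho^K=\varrho_1\wedge\varrho_2\wedge\tau^K[z_1(\cdot\wedge\varrho_1)]\wedge\tau^K[z_2(\cdot\wedge\varrho_2)].
\]
By \eqref{f2} and \eqref{g}, Lemma \ref{gronwall} applies on $[0,\varrho^K]$ with $E=V$, $\kappa=C(N(z_1)+N(z_2))$ and $r=0$. Hence $z_1=z_2$ on $[0,\varrho^K]$ almost surely. The stopped paths are continuous in $X$, so almost surely $\varrho^K=\varrho_1\wedge\varrho_2$ for large $K$. This proves local pathwise uniqueness.

\subsection{Maximal strong solution}
Take $(y^M,\tau_M)$ from Lemma \ref{existence} and set $\bt=\lim_M\tau_M>0$. The processes $y^M$ agree on their common intervals, so they define $y$. On $\{\bt<T\}$ we have $\tau_M<T$ for every $M$, and \eqref{level} gives
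\[
TM^2=\int_0^{\tau_M}\|y\|_X^2\,dt\le T\sup_{[0,\tau_M]}\|y^M\|_X^2.
\]
This proves both \eqref{blow} and \eqref{intblow}.

Let $((z^K),(\varrho_K),\mathbf s)$ be another maximal strong solution. On the event $\{\bt<\mathbf s\}$ we have $\bt<T$, and $\bt<\varrho_K$ for some $K$. By local uniqueness, $y^M=z^K$ on $[0,\tau_M]$ for every $M$. Since $z^K$ is bounded in $X$ on $[0,\varrho_K]$, this contradicts \eqref{blow}. Hence $\bt\ge\mathbf s$ almost surely. This argument used only Definition \ref{maximal}, so by symmetry $\bt=\mathbf s$. Local uniqueness now shows that the two solutions coincide on $[0,\bt)$. The proof of Theorem \ref{main} is complete.\qed

\begin{remark}
The first time at which $\|y\|_{W^{2,4}}$ reaches $M$ is zero on the event $\{\|y_0\|_{W^{2,4}}\ge M\}$. The times $\tau_M$ above are strictly positive for every $M$ and every initial value, as Definition \ref{local} requires. This is why unbounded initial data need no separate treatment.
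\end{remark}

\begin{remark}
The noise entered the proof only through \eqref{g}. Theorem \ref{main} therefore also holds for the linear noise $v(y)\,dB_t$ mentioned in \cite{TC}, where $B$ is a real Brownian motion; in that case $g(t,u)=u$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AlC} A. Almeida and F. Cipriano. \textit{Weak solution for 3D-stochastic third grade fluid equations.} Water 12, 3211, 2020.

\bibitem{ABDG} C. Amrouche, C. Bernardi, M. Dauge and V. Girault. \textit{Vector potentials in three-dimensional non-smooth domains.} Math. Methods Appl. Sci. 21, 823--864, 1998.

\bibitem{AC} C. Amrouche and D. Cioranescu. \textit{On a class of fluids of grade 3.} Int. J. Non-Linear Mech. 32, 73--88, 1997.

\bibitem{BI} A.V. Busuioc and D. Iftimie. \textit{A non-Newtonian fluid with Navier boundary conditions.} J. Dynam. Differential Equations 18, 357--379, 2006.

\bibitem{BR} A.V. Busuioc and T.S. Ratiu. \textit{The second grade fluid and averaged Euler equations with Navier-slip boundary conditions.} Nonlinearity 16, 1119--1149, 2003.

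\bibitem{CC} N.V. Chemetov and F. Cipriano. \textit{Well-posedness of stochastic second grade fluids.} J. Math. Anal. Appl. 454, 585--616, 2017.

\bibitem{CO} D. Cioranescu and E.H. Ouazar. \textit{Existence and uniqueness for fluids of second grade.} In Nonlinear Partial Differential Equations and their Applications, Coll\`ege de France Seminar VI, 178--197. Pitman, 1984.

\bibitem{CDG} F. Cipriano, P. Didier and S. Guerra. \textit{Well-posedness of stochastic third grade fluid equation.} J. Differential Equations 285, 496--535, 2021.

\bibitem{FR} R.L. Fosdick and K.R. Rajagopal. \textit{Thermodynamics and stability of fluids of third grade.} Proc. Roy. Soc. London Ser. A 369, 351--377, 1980.

\bibitem{GV} N. Glatt-Holtz and V. Vicol. \textit{Local and global existence of smooth solutions for the stochastic Euler equations with multiplicative noise.} Ann. Probab. 42, 80--145, 2014.

\bibitem{GZ} N. Glatt-Holtz and M. Ziane. \textit{Strong pathwise solutions of the stochastic Navier--Stokes system.} Adv. Differential Equations 14, 567--600, 2009.

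\bibitem{G1} D. Goodair. \textit{Weak and strong solutions to nonlinear SPDEs with unbounded noise.} arXiv:2401.10076, 2024.

\bibitem{G2} D. Goodair. \textit{Improved blow-up criterion in a variational framework for nonlinear SPDEs.} arXiv:2408.11678, 2024.

\bibitem{GCL} D. Goodair, D. Crisan and O. Lang. \textit{Existence and uniqueness of maximal solutions to SPDEs with applications to viscous fluid equations.} arXiv:2209.09137, 2022.

\bibitem{MB} A.J. Majda and A.L. Bertozzi. \textit{Vorticity and Incompressible Flow.} Cambridge University Press, 2002.

\bibitem{MR} R. Mikulevicius and B.L. Rozovskii. \textit{Stochastic Navier--Stokes equations for turbulent flows.} SIAM J. Math. Anal. 35, 1250--1310, 2004.

\bibitem{Sch} B. Schmalfuss. \textit{Qualitative properties for the stochastic Navier--Stokes equation.} Nonlinear Anal. 28, 1545--1563, 1997.

\bibitem{TC} Y. Tahraoui and F. Cipriano. \textit{Local strong solutions to the stochastic third grade fluid equations with Navier boundary conditions.} Stoch. Partial Differ. Equ. Anal. Comput. 12, 2024. arXiv:2302.05672.

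\bibitem{TW} H. Tang and F.-Y. Wang. \textit{A general framework for solving singular SPDEs with applications to fluid models driven by pseudo-differential noise.} arXiv:2208.08312, 2022.

\end{thebibliography}
\end{document}
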